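\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[$A_f$ and the Lagrange multiplier]{The $A_f$ condition and the Lagrange multiplier on the relative conormal space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criterion of Gaffney and Rangachev for Thom's $A_f$ condition. It rests on applying Riemann's extension theorem to one function on the normalized relative conormal space, and it needs no equidimensionality hypotheses.
\end{abstract}

\maketitle

\section{Introduction}
Germs are identified with small representatives, which we shrink when convenient. Let $(X,0)\subset(\C^m,0)$ be a reduced complex analytic germ whose singular locus is a manifold $Y$ of dimension $k$, and put $n:=m-k$. Let $f$ be an analytic function on $X$ that vanishes on $Y$ and is a submersion on $X-Y$. The pairs $(x,H)$, where $x\in X-Y$ and $H$ is a hyperplane tangent at $x$ to a level set of $f$, form a subset of $X\times\mathbb{P}^{m-1}$. Its closure is the {\it relative conormal space} $C(X,f)$. Thom's {\it $A_f$ condition} for $(X-Y,Y)$ at $0$ asks that every hyperplane in the fiber $C(X,f)_0$ contain $T_0Y$.

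The hyperplanes containing $T_0Y$ form a $\mathbb{P}^{n-1}$, so $A_f$ forces $\dim C(X,f)_0<n$. The main result of Gaffney and Rangachev, Thm.\ 4.4 in \cite{GR}, is a converse. They regard $X$ as a family over $Y$, take $X$ and its fibers to be equidimensional, and show that the dimension bound implies $A_f$ provided Whitney's condition A holds along curves in the special fiber $X_0$. This last requirement is their {\it infinitesimal Whitney A fiber condition}.

Their proof, the only earlier one we know, has three parts. First, extending Massey's Thm.\ 4.2 in \cite{Massey}, they split $C(X,f)_0$ into two pieces by a case analysis of orders of vanishing (Thm.\ 2.2 in \cite{GR}). One piece comes from blowing up the conormal space of $X$ along the graph of $df$, and the other is a join. Second, they treat the blowup piece with Hironaka's theorem \cite{Hironaka} that $A_f$ holds at general points of $Y$. Third, they treat the join with a specialization theorem for Rees algebras of modules (Thm.\ 3.1 in \cite{GR}).

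The proof given here uses none of these three results. A covector conormal to a level set of $f$ restricts on the tangent space of $X$ to $\lambda\,df$ for a unique scalar $\lambda$, its {\it Lagrange multiplier}. Lemma \ref{extension} shows that, under the dimension bound, $\lambda$ is holomorphic on the normalization near any limit covector that violates $A_f$. In Thm.\ \ref{main} we approach such a covector along one curve lying over $X_0$, and the equation defining $\lambda$ gives a contradiction in the limit. The fiber $C(X,f)_0$ is never decomposed, and it does not matter whether the derivative of $f$ vanishes at $0$. We quote only the textbook facts listed in Sct.\ \ref{conormal}.

Several ingredients are borrowed. The multiplier appears, along curves, in the proofs of Thm.\ 4.2 in \cite{Massey} and Thm.\ 2.2 in \cite{GR}. Using a bound on fiber dimension to push a bad set into codimension two is the idea behind Teissier's principle of specialization of integral dependence; for its use in the study of $A_f$ see \cite{GK} and Sct.\ 1.7 in \cite{KT}. The computation with the canonical $1$-form in Lemma \ref{extension} is the classical one behind Lagrangian specialization and the generic validity of $A_f$ (cf.\ \cite{HMS} and \cite{LT}). The dimension count that produces our curve is the one made in the proof of Thm.\ 3.1 in \cite{GR}, which is applied there to the conormal space of $X$. Our contribution is the observation that extending $\lambda$ lets the whole argument take place on the relative conormal space.

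\section{Relative conormal spaces and the multiplier}\label{conormal}
Write $x=(z,y)$ for the coordinates on $\C^m=\C^n\times\C^k$, and let $U$ be a small ball about $0$. Let $X\subset U$ be a reduced analytic set whose ideal is generated by the components of $G\colon U\to\C^r$. Put $TY:=0\times\C^k$ and $Y:=U\cap TY$. Assume that $Y\subset X$ and that $X-Y$ is smooth. Let $f$ be an analytic function on $X$ that vanishes on $Y$ and is a submersion on $X-Y$, and let $\tilde f$ be an extension of $f$ to $U$. Set
$$M:=\{(x,\omega)\in (X-Y)\times(\C^m)^* \ :\ \omega(T_xX\cap\ker d\tilde f_x)=0\}.$$
For $(x,\omega)\in M$ there is a unique number $\lambda=\lambda(x,\omega)$ such that
\begin{equation}\label{multiplier}
\omega(v)=\lambda\, d\tilde f_x(v)\qquad\text{for all } v\in T_xX.
\end{equation}
Taking for $v$ a local holomorphic vector field on $X-Y$ with $df(v)\neq0$, we see that $\lambda$ is holomorphic on $M$.

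Let $X'$ be an irreducible component of $X$, say of dimension $d$. Over $X'-Y$ the set $M$ is a vector bundle of rank $m-d+1$, defined by the condition that the matrix with rows $DG(x)$, $d\tilde f_x$, $\omega$ have rank at most $m-d+1$. So $M$ is a manifold of pure dimension $m+1$. Since the closure of a difference of analytic sets is analytic, the closure $T_f^*U$ of $M$ in $U\times(\C^m)^*$ is an analytic set of pure dimension $m+1$. It agrees with $M$ over $X-Y$, and its projectivization is $C(X,f)$.

We use the following facts about reduced complex spaces (see \cite{Fischer} and \cite{CAS}).
\begin{itemize}
\item[(a)] The normalization of a space of pure dimension $\ell$ has pure dimension $\ell$, and its singular locus has dimension at most $\ell-2$. The normalization map is finite and surjective, and it is an isomorphism over the smooth locus.
\item[(b)] (Riemann's extension theorem.) On a normal space, a function holomorphic off an analytic subset of codimension at least $2$ extends holomorphically.
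\item[(c)] For a holomorphic map $g$, the function $q\mapsto\dim_q g^{-1}(g(q))$ is upper semicontinuous. Imposing $k$ equations satisfied at $q$ lowers the dimension at $q$ by at most $k$.
\item[(d)] (Curve selection.) If $B$ is an analytic subset of $A$, $q\in B$, and $\dim_qB<\dim_qA$, then there is a holomorphic $\gamma\colon(\C,0)\to(A,q)$ with $\gamma(s)\notin B$ for $s\neq0$.
\end{itemize}

Let $N$ be the normalization of $T_f^*U$. Denote the image of $q\in N$ by $(\rho(q),\omega_q)$, and put $E:=\rho^{-1}(Y)$. By (a), $N$ has pure dimension $m+1$, we have $\dim E\le m$, and we may identify $N-E$ with $M$. Thus $\lambda$ is a holomorphic function on $N-E$.

\begin{lemma}\label{extension}
Assume $\dim\rho^{-1}(0)\le n$. Let $p\in\rho^{-1}(0)$ be a point with $\omega_p(TY)\neq0$. Then $\lambda$ extends holomorphically to a neighborhood of $p$ in $N$.
\end{lemma}

\begin{proof}
By continuity and (c), we may replace $N$ by a neighborhood of $p$ such that $\omega_q(TY)\ne0$ for all $q\in N$ and all fibers of $\rho$ have dimension at most $n$. By (b) it is enough to show that $\dim E<m$.

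Suppose $\dim E=m$. By (a) there is a point of $E$ near which $N$ is smooth and $E$ is a smooth hypersurface $\{t=0\}$, with $t$ a local coordinate. The function $f\circ\rho$ vanishes on $E$ and is a submersion off $E$. So $f\circ\rho=ut^a$ with $a\geq1$ and $u$ not identically zero on $E$. Move to a point of $E$ where $u\ne0$, and absorb an $a$th root of $u$ into $t$. We work near this point, where now $f\circ\rho=t^a$.

Consider the holomorphic $1$-form $\theta$ given by $\theta_q:=\omega_q\circ d\rho_q$. Off $E$, equation (\ref{multiplier}) says that $\theta=\lambda\,d(t^a)$. Hence $\theta\wedge dt=0$ off $E$, and by continuity also at the points of $E$. Since $T_qE=\ker dt_q$, we obtain
$$\omega_q\big(d\rho_q(T_qE)\big)=0\qquad\text{for } q\in E.$$
Choose $q$ where $\rho|_E\colon E\to Y$ has maximal rank. The fibers have dimension at most $n$, so by the constant rank theorem this rank is at least $m-n=k$. Therefore $d\rho_q(T_qE)=TY$ and $\omega_q(TY)=0$, a contradiction.
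\end{proof}

\section{The $A_f$ condition and the main theorem}
Keep the notation of Sct.\ \ref{conormal}, and set $X_0:=X\cap\{y=0\}$. The $A_f$ condition at $0$ says that $\omega(TY)=0$ whenever $(0,\omega)\in T_f^*U$. The next definition is Def.\ 4.2 in \cite{GR}, with the meaning of strict dependence written out.

\begin{definition}
The {\it infinitesimal Whitney A fiber condition} holds at $0$ if each $\partial G/\partial y_j$, restricted to $X_0$, is strictly dependent on the Jacobian module of $X_0$. That is, for each $j$ and each holomorphic $\phi\colon(\C,0)\to(X_0,0)$ there are $b_1,\dots,b_n\in\C\{s\}$ such that
\begin{equation}\label{fiber}
\frac{\partial G}{\partial y_j}(\phi(s))=s\sum_{i=1}^n b_i(s)\,\frac{\partial G}{\partial z_i}(\phi(s)).
\end{equation}
\end{definition}

Some such condition is needed, because the dimension bound alone does not imply $A_f$.

\begin{example}
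Take $n=4$ and $k=1$. Let $X$ be the union of the three planes $\langle\partial_y,\partial_{z_1}\rangle$, $\langle\partial_y,\partial_{z_2}\rangle$ and $\langle\partial_y+\partial_{z_3},\partial_{z_4}\rangle$, and let $f=z_1+z_2+z_4$. The singular locus of $X$ is the $y$-axis $Y$, and $f$ is a submersion on $X-Y$. The fiber $C(X,f)_0$ consists of the hyperplanes that contain $\partial_y$ or $\partial_y+\partial_{z_3}$, so its dimension is $3<n$. One of them is $\{y=z_3\}$, so $A_f$ fails.
\end{example}

We now prove Thm.\ 4.4 in \cite{GR}. That statement also assumes that $X$ and its fibers over $Y$ are equidimensional and that every point of $Y$ is singular on $X$. We do not use these assumptions.

\begin{theorem}\label{main}
Let $X-Y$ be smooth, and let $f$ be an analytic function on $X$ that vanishes on $Y$ and is a submersion on $X-Y$. If $\dim C(X,f)_0<n$ and the infinitesimal Whitney A fiber condition holds at $0$, then the pair $(X-Y,Y)$ satisfies $A_f$ at $0$.
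\end{theorem}

\begin{proof}
The set $\rho^{-1}(0)$ is finite over the affine cone on $C(X,f)_0$, so $\dim\rho^{-1}(0)\le n$. Suppose $A_f$ fails. Then $\omega_p(\partial_{y_j})\ne0$ for some $p\in\rho^{-1}(0)$ and some $j$. By Lemma \ref{extension}, $\lambda$ is holomorphic at $p$.

The set $\rho^{-1}(X_0)$ is cut out of $N$ by the $k$ equations $y\circ\rho=0$. Hence by (c)
$$\dim_p\rho^{-1}(X_0)\ \ge\ m+1-k\ =\ n+1\ >\ \dim_p\rho^{-1}(0).$$
By (d) there is a curve $\gamma\colon(\C,0)\to(N,p)$ such that $\phi(s):=\rho(\gamma(s))$ lies in $X_0-\{0\}\subset X-Y$ for $s\neq0$. Take $b_1,\dots,b_n$ as in (\ref{fiber}) and set
$$v(s):=\partial_{y_j}-s\sum_{i=1}^n b_i(s)\,\partial_{z_i}.$$
For $s\ne0$ this vector lies in $\ker DG(\phi(s))=T_{\phi(s)}X$, so (\ref{multiplier}) gives
$$\omega_{\gamma(s)}(v(s))=\lambda(\gamma(s))\,d\tilde f_{\phi(s)}(v(s)).$$
Letting $s\to0$, we get
$$\omega_p(\partial_{y_j})=\lambda(p)\,\frac{\partial\tilde f}{\partial y_j}(0).$$
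The right side is zero because $f$ vanishes on $Y$. This contradicts the choice of $p$ and $j$.
\end{proof}

\begin{remark}
When $f$ lies in the square of the maximal ideal of $\mathcal{O}_{X,0}$, the fiber condition is known to be superfluous, since the join in Thm.\ 2.2 of \cite{GR} is then empty. Lemma \ref{extension} gives this too. Choose $\tilde f$ with $d\tilde f_0=0$. Assume $\dim C(X,f)_0<n$, and suppose $(0,\omega)\in T_f^*U$ has $\omega(TY)\neq0$. Applying the lemma at the finitely many points of $N$ over $(0,\omega)$, we see that $\lambda$ is bounded on $M$ near $(0,\omega)$. Take a sequence $(x_i,\eta_i)\to(0,\omega)$ in $M$, and scalars $c_i\to\infty$ with $c_i\,d\tilde f_{x_i}\to0$. The points $(x_i,\eta_i+c_i\,d\tilde f_{x_i})$ of $M$ also tend to $(0,\omega)$. But the values of $\lambda$ on the two sequences differ by $c_i$, a contradiction.
\end{remark}

\end{document}
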